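\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}

\title[Ellipticity, linear groups and the inverse Galois problem]{Algebraic ellipticity, linear algebraic groups and the inverse Galois problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E08, 14M20, 12F12, 14G12}
\keywords{Gromov elliptic variety, unirational variety, linear algebraic group, weak weak approximation, Beckmann--Black problem}

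\begin{document}

\begin{abstract}
Over any field of characteristic zero, we prove that every nonsingular projective variety stably birational to a connected linear algebraic group is algebraically elliptic. Such varieties need not be retract rational. We also prove that projective elliptic varieties over number fields satisfy weak weak approximation, and that ellipticity of a projective model of a finite quotient $V/\Gamma$ solves the Beckmann--Black problem for $\Gamma$. In particular, if all nonsingular projective unirational varieties over $\Q$ are elliptic, then every finite group is a regular Galois group over $\Q(t)$.
\end{abstract}
\maketitle

\section{Introduction}
We work over a field $k$ of characteristic zero, which need not be algebraically closed. A variety is a geometrically integral quasi-projective $k$-scheme. Morphisms, vector bundles and parametrisations are defined over $k$ unless another field is named. Points are scheme-theoretic, $\kappa(x)$ is the residue field of $x$, and $T_xX$ stands for $T_X\otimes\kappa(x)$.

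The following notion goes back to Gromov \cite{Gromov}.
\begin{defi}
A \emph{spray} on a nonsingular variety $X$ consists of a vector bundle $E$ on $X$ and a morphism $s:E\to X$ which is the identity on the zero section. It is \emph{dominating} if its derivative in the fibre direction, $E_x\to T_xX$, is onto for every $x\in X$. The variety is \emph{(algebraically) elliptic} if it carries a dominating spray.
\end{defi}

An elliptic variety with a rational point is unirational. Gromov asked about the converse for $k=\C$; see \cite[Section 3.5]{Gromov} and \cite[Remark 1.9]{AKZ}.
\begin{que}\label{que}
Is every nonsingular projective unirational variety over $k$ elliptic?
\end{que}

Banecki \cite{Banecki} proved that retract rationality of a nonsingular variety holds near every point once it holds generically. He deduced that nonsingular projective retract rational complex varieties are elliptic, and Kaliman \cite{Kaliman} extended this to complete varieties. Beyond that class, ellipticity has been established for particular models. These include cubic hypersurfaces \cite{KZcubic}, quartic double spaces \cite{DKZ}, Verra-type varieties and general Gushel--Mukai fourfolds \cite{Zaidenberg}. The results do not pass to other models of the same function fields, because ellipticity is not known to be a birational invariant. Kusakabe and Miyazaki \cite{KM} proved birational invariance of a weaker property, the existence of a spray dominating at \emph{some} point.

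Our first result treats entire birational classes.
\begin{defi}
A variety $X$ is a \emph{rational retract} of a variety $Y$ if there are nonempty open subsets $X_0\subset X$, $Y_0\subset Y$ and morphisms $X_0\to Y_0\to X_0$ whose composite is the identity.
\end{defi}

Thus the retract rational varieties are the rational retracts of the vector groups $\mathbb{G}_a^m$.

\begin{thm}\label{main_thm}
Let $X$ be a nonsingular projective variety which is a rational retract of a connected linear algebraic group. Then $X$ is elliptic.
\end{thm}

\begin{cor}\label{cor_groups}
A nonsingular projective variety is elliptic if it is stably birational to
\begin{enumerate}
\item a connected linear algebraic group, or
\item a quotient $V/\Gamma$, where $V$ is a faithful linear representation of a finite abelian group $\Gamma$.
\end{enumerate}
\begin{proof}
If $X\times\A^a$ is birational to $G\times\A^b$, then a general slice $X\times\{c\}$ exhibits $X$ as a rational retract of $G\times\mathbb{G}_a^b$. This gives (1). For (2), embed $\Gamma$ in the torus $P$ of units of a finite \'etale $k$-algebra. This algebra is a faithful representation of $\Gamma$, so by the no-name lemma $V/\Gamma$ is stably birational to the torus $P/\Gamma$.
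\end{proof}
\end{cor}

Many of these varieties are not retract rational. Examples are the norm one torus of a biquadratic extension \cite{CTS}, the group $\mathrm{SL}_1(D)$ of a central division algebra of index divisible by $4$ \cite{Merkurjev}, and $V/(\mathbb{Z}/8)$ over $\Q$ \cite{Saltman1,Saltman2}. To our knowledge, these are the first birational classes, other than retract rational ones, all of whose nonsingular projective members are shown to be elliptic.

We do not settle Question \ref{que}. Over an algebraically closed field connected linear groups are rational, so there Theorem \ref{main_thm} gives no more than \cite{Banecki}. The natural next case is that of nonabelian $\Gamma$ in Corollary \ref{cor_groups}. Our second result shows that this case contains well-known open problems of Galois theory.

Recall that a variety $X$ over a number field $k$ satisfies \emph{weak weak approximation} if $X(k)$ is dense in $\prod_{v\notin S}X(k_v)$ for some finite set $S$ of places.

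\begin{thm}\label{arith_thm}
Let $X$ be a nonsingular projective elliptic variety over $k$.
\begin{enumerate}
\item If $k$ is a number field and $X(k)\neq\emptyset$, then $X$ satisfies weak weak approximation.
\item Suppose that $X$ is birational to $V/\Gamma$, where $V$ is a faithful representation of a finite group $\Gamma$. Then for every field $K\supset k$ and every $\Gamma$-torsor $T$ over $K$ there is a geometrically connected branched $\Gamma$-cover of $\PP^1_K$ which is unramified over $0$ and has fibre $T$ there.
\end{enumerate}
\end{thm}

Colliot-Th\'el\`ene conjectured weak weak approximation for all nonsingular unirational varieties over number fields \cite[Section 3.5]{SerreTopics}. Part (1) proves this for the projective elliptic ones. A spray over $\overline{k}$ is defined over a finite extension of $k$, so after such an extension (1) applies, for instance, to every nonsingular quartic double space of dimension at least two. For del Pezzo surfaces of degree two, weak weak approximation was obtained by iterating families of rational curves in \cite{DSW}.

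The conclusion of (2) is a positive answer to the \emph{Beckmann--Black problem} for $\Gamma$ over $K$ \cite{Beckmann,Black}. It is known, among other cases, for abelian groups \cite{Beckmann,Debes} and for all groups over large fields \cite{CT}. Our two theorems together recover the abelian case. For general $\Gamma$ the problem is, as far as we know, open even over $K=\C(x,y)$.

\begin{cor}\label{cor_galois}
A positive answer to Question \ref{que} for $k=\C$ implies a positive answer to the Beckmann--Black problem for all finite groups over all fields containing $\C$. A positive answer for $k=\Q$ implies the same over all fields of characteristic zero, and hence that every finite group is the Galois group of a regular extension of $\Q(t)$.
\begin{proof}
The variety $V/\Gamma$ is unirational and has a nonsingular projective model. Apply Theorem \ref{arith_thm}(2). For the last statement take $K=\Q$ and the trivial torsor.
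\end{proof}
\end{cor}

Addition in $V$ induces a rational spray $(V\times V)/\Gamma\dashrightarrow V/\Gamma$ which dominates at the generic point. So the conclusions of Corollary \ref{cor_galois} would already follow if generic domination implied ellipticity for nonsingular projective varieties. This is the analogue for sprays of the main theorem of \cite{Banecki}.

\section{Preliminaries}
By a \emph{local spray} at $x\in X$ we mean a morphism $s:U\times\A^1\to X$, where $U$ is a neighbourhood of $x$ and $s(y,0)=y$. Its \emph{velocity} is $\partial_ts(x,0)\in T_xX$.

The next statement is due to Gromov \cite[Section 3.5]{Gromov} and to Kaliman and Zaidenberg \cite{KZ}. We recall their argument, since we need it over nonclosed fields.

\begin{obs}\label{obs_local}
Let $X$ be a nonsingular projective variety. If for every closed point $x$ the velocities of local sprays span $T_xX$, then $X$ is elliptic.
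\begin{proof}
Embed $X$ in $\PP^l$, with coordinates $z_0,\dots,z_l$, and let $s$ be a local spray at $x$. We may assume that $U=\{g\neq0\}$ for a form $g$ of degree $d$. Since $\operatorname{Pic}(U\times\A^1)=\operatorname{Pic}(U)$, the morphism $s$ is given by sections
\[
z_i+\sum_{j\geq1}a_{ij}t^j,\qquad a_{ij}\in H^0(U,\OO(1)),
\]
without common zeros. For large $m$, each $g^{mj}a_{ij}$ extends to a section on $X$ vanishing outside $U$. Let $\lambda$ be the tautological section on the total space of $L=\OO(-dm)$. The sections $z_i+\sum_j g^{mj}a_{ij}\lambda^j$ have no common zeros on $L$. They define a spray $L\to X$ whose derivative at $x$ has image spanned by the velocity of $s$.

By quasi-compactness, finitely many such sprays jointly span every tangent space, and it remains to combine them. Let $s:E\to X$ be a spray on a bundle $p:E\to X$, and let $s':L\to X$ be a spray on a line bundle. As $\operatorname{Pic}(E)=\operatorname{Pic}(X)$, there is an isomorphism $p^*L\cong s^*L$ which is the identity over the zero section. The composite
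\[
E\oplus L=p^*L\cong s^*L\longrightarrow L\xrightarrow{\ s'\ }X
\]
is a spray restricting to $s$ and $s'$ on the two summands. Induction finishes the proof.
\end{proof}
\end{obs}

We use two results from the literature. The first is a weak form of Gabber's presentation lemma, of which \cite[Proposition 2.2]{Banecki} is a relative. The second is the Grothendieck--Serre conjecture for constant groups.

\begin{thm}[{\cite[Theorem 3.1.1]{CTHK}}]\label{gabber}
Let $X$ be a nonsingular variety of dimension $n$, let $Z\subsetneq X$ be closed and let $x\in Z$. Then there are a neighbourhood $U$ of $x$, an open set $\Omega\subset\A^n$, a closed subscheme $Z'\subset\Omega$ and an \'etale morphism $e:U\to\Omega$ such that $e^{-1}(Z')=Z\cap U$ and $e$ maps $Z\cap U$ isomorphically onto $Z'$.
\end{thm}

\begin{thm}[{\cite[Th\'eor\`eme 3.2]{CTO}}]\label{GS}
Let $G$ be a connected linear algebraic group over $k$. A generically trivial $G$-torsor over a nonsingular variety is locally trivial in the Zariski topology.
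\end{thm}

Together they show that, near a given point, the singularities of a rational mapping into a group can be moved into a factor which comes from affine space.

\begin{lem}\label{factor}
Let $X$ be a nonsingular variety of dimension $n$, let $x\in X$, and let $\iota:X\dashrightarrow G$ be a rational mapping into a connected linear algebraic group. Then there are an affine neighbourhood $U$ of $x$, a morphism $\gamma:U\to G$, an \'etale morphism $e:U\to\A^n$ and a rational mapping $h:\A^n\dashrightarrow G$ such that
\[
\iota=\gamma\cdot(h\circ e).
\]
\begin{proof}
Let $Z$ be the complement of the domain of $\iota$. If $x\notin Z$, take $\gamma=\iota$, $h=1$ and any \'etale $e$. Otherwise apply Theorem \ref{gabber}. The schemes $U$ and $\Omega\setminus Z'$ form an elementary Nisnevich cover of $\Omega$, with fibre product $U\setminus Z$. By \'etale descent we can glue the trivial right $G$-torsors on them by means of $\iota$. We obtain a torsor on $\Omega$ with sections $\alpha$ over $U$ and $\beta$ over $\Omega\setminus Z'$ such that $\beta=\alpha\iota$ over $U\setminus Z$.

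By Theorem \ref{GS}, this torsor has a section $\delta$ near $e(x)$. After shrinking $U$, write $\delta=\alpha\gamma$ with $\gamma\in G(U)$. At the generic point of $\Omega$, write $\beta=\delta h$. Then $\alpha\iota=\alpha\gamma\cdot(h\circ e)$.
\end{proof}
\end{lem}

The next lemma is a form of \cite[Lemma 2.4]{Banecki} for projective targets.

\begin{lem}\label{perturb}
Let $A$ be a local ring, let $\rho_0,\dots,\rho_l\in A[w_1,\dots,w_N]$ and let $\mu\in A^N$. Suppose that $\rho_i(\mu)=cz_i$, where $c\in A$ and $(z_0,\dots,z_l)=A$. Put $q=\rho_0(\mu)$. Let $\mathfrak{a}$ be a proper ideal, and let $w\in A^N$ be congruent to $\mu$ modulo $q\mathfrak{a}$. Then $\rho_i(w)=cz_i'$, where $z_i'\equiv z_i$ modulo $\mathfrak{a}$ and $(z_0',\dots,z_l')=A$.
\begin{proof}
We have $\rho_i(w)-\rho_i(\mu)\in q\mathfrak{a}\subset c\mathfrak{a}$. One of the $z_i$ is a unit, and then so is the corresponding $z_i'$.
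\end{proof}
\end{lem}

Finally, we need to embed a finite part of a relative curve in the affine line. Arguments of this kind are standard in work on the Grothendieck--Serre conjecture; compare \cite{OP,Cesnavicius}.

\begin{lem}\label{coordinate}
Let $(R,\m)$ be a noetherian local $k$-algebra with residue field $\kappa$. Let $C$ be an affine $R$-scheme of finite type which is smooth of relative dimension one along its closed fibre $C_\kappa$. Let $\sigma$ be a section of $C$, with ideal $I$ and closed point $y_0$, and let $0\neq\xi\in T_{y_0}C_\kappa$. Let $q$ be a function on $C$ whose zero scheme is finite over $R$. Denote by $y_0,\dots,y_m$ the closed points of the zero scheme of $qI$, and by $A$ the semilocal ring of $C$ at these points. Put $J=q^2I^2A$.

Then there are a generator $\tau$ of $IA$ and a monic polynomial $\varepsilon\in R[t]$, of degree $d\geq2$, such that
\begin{enumerate}
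\item $\tau:\Spec A\to\A^1_R$ is \'etale at each $y_j$, and $d\tau(\xi)=1$;
\item $1,\tau,\dots,\tau^{d-1}$ generate the $R$-module $A/J$, and $\varepsilon(\tau)\in J$;
\item the zeros of $\varepsilon$ in $\A^1_\kappa$ are exactly the points $\tau(y_j)$.
\end{enumerate}
\begin{proof}
The $R$-module $A/J$ is finite. Its reduction $\overline{A}=A/(J+\m A)$ is a product of quotients of the discrete valuation rings $\OO_{C_\kappa,y_j}$, each of length at least two.

Choose a uniformiser $\tau_0$ at $y_0$ with $d\tau_0(\xi)=1$. For $j\geq1$, choose $\tau_j\in\OO_{C_\kappa,y_j}$ whose residue is a nonzero primitive element of $\kappa(y_j)/\kappa$. Since $\kappa$ is infinite, we can arrange that the minimal polynomials $\chi_j$ of these residues are distinct. Since they are separable, we can also arrange that $\chi_j(\tau_j)$ is a uniformiser, by adding a uniformiser to $\tau_j$ if necessary. By the Chinese remainder theorem, $\overline\tau=(\tau_0,\dots,\tau_m)$ generates the $\kappa$-algebra $\overline{A}$.

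The ideal $IA$ is invertible, hence principal. A generator is a uniformiser of $C_\kappa$ at $y_0$ and a unit at the other $y_j$. Units of $\overline{A}$ lift to units of $A$, so some generator $\tau$ reduces to $\overline\tau$. Property (1) can be checked on the closed fibre, where it holds by construction.

Put $d=\dim_\kappa\overline{A}$. By Nakayama's lemma, $1,\tau,\dots,\tau^{d-1}$ generate $A/J$. Expressing $\tau^d$ through them gives $\varepsilon$. Its reduction is the minimal polynomial of $\overline\tau$, which proves (3).
\end{proof}
\end{lem}

\section{Proof of the main theorem}
We derive Theorem \ref{main_thm} from a general way of producing sprays. Suppose that a family of varieties maps to $X$ and that this mapping factors, merely as a rational mapping, through a family of affine spaces. Then directions tangent to a general member of the family are velocities of sprays. The members themselves need not be rational. The proposition is a relative counterpart of \cite[Proposition 3.1]{Banecki}. It may also be compared with the returning sprays of \cite[Lemma 2.1]{Zaidenberg}, where the factorisation has to be regular.

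\begin{prop}\label{main_prop}
Let $X$ be a nonsingular projective variety and let $\pi:M\to B$ be a smooth morphism of nonsingular affine varieties. Let $f:M\to X$ and $\mu:M\to\A^N$ be morphisms, with $N\geq1$. Suppose that
\[
f=\rho\circ(\pi,\mu)
\]
for a rational mapping $\rho:B\times\A^N\dashrightarrow X$ defined at the image of the generic point of $M$. Then there is a dense open set $B^\circ\subset B$ with the following property.

Let $x\in X$ be a closed point, and let $\sigma$ be a section of $f$ near $x$ with $\pi(\sigma(x))\in B^\circ$. Let $\xi\in T_{\sigma(x)}M$ satisfy $d\pi(\xi)=0$. Then there are a neighbourhood $U$ of $x$ and a morphism $s:U\times\PP^1\to X$ with $s(y,0)=y$ and $\partial_ts(x,0)=df(\xi)$.
\begin{proof}
Only $\xi\neq0$ needs to be considered, so we may assume that the relative dimension $r$ of $\pi$ is positive. Embed $X$ in $\PP^l$. After renumbering the coordinates, we can write $\rho=[\rho_0:\dots:\rho_l]$, with $\rho_i\in k[B][w_1,\dots,w_N]$, so that
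\[
q:=\rho_0\circ(\pi,\mu)\neq0.
\]

\emph{Step 1: the set $B^\circ$.}
Embed $M$ as a closed subvariety of $B\times\A^a$ over $B$. Let $D$ be the closure in $B\times\PP^a$ of the zero set of $q$, and let $D_\infty$ be its intersection with the hyperplane at infinity. Then $\dim D\leq\dim M-1$ and $\dim D_\infty\leq\dim M-2$. Let $Y\subset B\times\PP^N$ be the indeterminacy locus of $\rho$. It has codimension at least two, because $X$ is projective. Hence there is a dense open set $B^\circ$ over which the fibres of $D$, $D_\infty$ and $Y$ have dimension at most
\begin{equation}\label{dims}
r-1,\qquad r-2\qquad\text{and}\qquad N-2,
\end{equation}
respectively. Here negative dimension means that the fibre is empty.

\emph{Step 2: a relative curve.}
Let $x$, $\sigma$ and $\xi$ be as in the statement. Put $R=\OO_{X,x}$, $\kappa=\kappa(x)$ and $b=\pi\circ\sigma:\Spec R\to B^\circ$. The subscripts $R$ and $\kappa$ denote base change along $b$. Then $\sigma$ is a section of the smooth $R$-scheme $M_R\subset\A^a_R$. After a translation it is the zero section. Its closed point is called $y_0$.

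Consider the quadrics in $\PP^a_\kappa$ which pass through $y_0$ and are tangent to $\xi$. This linear system has no base point other than $y_0$. By Bertini's theorem and \eqref{dims}, the intersection of $r-1$ general members meets $D_\kappa$ in a finite set, misses $(D_\infty)_\kappa$, and cuts out on $M_\kappa$ a smooth curve tangent to $\xi$ at $y_0$. Lift their equations to quadratic polynomials over $R$ without constant term, and let $C\subset M_R$ be their zero scheme.

The scheme $C$ contains $\sigma$ and is smooth of relative dimension one along $C_\kappa$. The intersection of the lifted quadrics with $(D_\infty)_R$ is proper over $R$ and has empty closed fibre, so it is empty. Thus the zero scheme of $q$ on $C$ is both affine and proper over $R$, and therefore finite.

Apply Lemma \ref{coordinate} and keep its notation. In particular, $J=(q^2\tau^2)$. Put $p_j=\tau(y_j)\in\A^1_\kappa$, so that $p_0=0$.

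\emph{Step 3: replacing the curve by a line.}
By Lemma \ref{coordinate}(2) there is $P\in R[t]^N$ of degree less than $d$ with $P(\tau)\equiv\mu$ modulo $J$. For a nonzero vector $v\in k^N$ put
\[
w(t)=P(t)+\varepsilon(t)v.
\]
Then
\begin{equation}\label{cong}
w(\tau)\equiv\mu\pmod{q^2\tau^2}.
\end{equation}
Since $\varepsilon$ is monic, $w$ extends to a morphism $\PP^1_R\to\PP^N_R$ with $w(\infty)=[0:v]$.

We claim that for general $v$ the image of $\PP^1_\kappa\setminus\{p_0,\dots,p_m\}$ misses $Y_\kappa$. At a geometric point $t$ of $\A^1_\kappa$ with $\varepsilon(t)\neq0$, the mapping $v\mapsto w(t)$ is an automorphism of affine space. By \eqref{dims}, the pairs $(t,v)$ with $\varepsilon(t)\neq0$ and $w(t)\in Y_\kappa$ therefore form a set of dimension at most $N-1$. Moreover, $Y_\kappa$ does not contain the hyperplane at infinity. As $k^N$ is dense in $\A^N_\kappa$, the claim follows. Fix such a vector $v$.

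\emph{Step 4: regularity.}
Put $g_i=\rho_i(b,w(t))\in R[t]$. Let $A_j$ be the localisation of $A$ at $y_j$. It is a regular local ring in which $q\neq0$. On $\Spec A_j$ write $f=[z_0:\dots:z_l]$, where the $z_i$ generate the unit ideal. The identity $f=\rho\circ(\pi,\mu)$ gives $\rho_i(b,\mu)=cz_i$ for some $c\in A_j$, and $c\neq0$ because $c$ divides $q$.

The ideal $\mathfrak{a}=(q\tau^2)$ of $A_j$ is proper. So \eqref{cong} and Lemma \ref{perturb} give
\begin{equation}\label{final}
g_i(\tau)=cz_i',\qquad z_i'\equiv z_i\pmod{q\tau^2},\qquad(z_0',\dots,z_l')=A_j.
\end{equation}
Hence one of the $g_i$ is nonzero and divides all the others in $A_j$. The local homomorphism $\OO_{\A^1_R,p_j}\to A_j$ is faithfully flat by Lemma \ref{coordinate}(1), so the same divisibility holds in $\OO_{\A^1_R,p_j}$. Consequently
\[
s=[g_0:\dots:g_l]=\rho\circ(b,w):\PP^1_R\dashrightarrow X
\]
is a well-defined rational mapping, regular at every $p_j$.

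By Step 3, it is also regular at all other points of $\PP^1_\kappa$. A closed subset of $\PP^1_R$ missing the closed fibre is empty, so $s$ is a morphism. It extends to $U\times\PP^1$ for some neighbourhood $U$ of $x$.

Finally, \eqref{final} with $j=0$ says that $s\circ\tau$ and $f$ agree modulo $\tau^2$. The function $\tau$ generates the ideal of $\sigma$ and $d\tau(\xi)=1$. Thus $s(y,0)=f(\sigma(y))=y$ and $\partial_ts(x,0)=df(\xi)$.
\end{proof}
\end{prop}

The difficulty in using the proposition is to make $\pi(\sigma(x))$ general although $x$ is arbitrary. In a group this can be done by a translation.

\begin{proof}[Proof of Theorem \ref{main_thm}]
Let $G$ be a connected linear algebraic group, and let $\iota:X_0\to G_0$ and $\theta:G_0\to X_0$ exhibit $X$ as a rational retract of $G$. The group $G$ is unirational \cite[Theorem 18.2]{Borel}. By generic smoothness, there is a smooth morphism $u:H\to G$ from a nonempty affine open subset $H$ of some $\A^m$.

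Fix a closed point $x\in X$. Write $\iota=\gamma\cdot(h\circ e)$ on an affine neighbourhood $U$ of $x$, as in Lemma \ref{factor}. Put $M=U\times H$ and $B=G$, and define
\begin{align*}
f(y,a)&=y,&\pi(y,a)&=\gamma(y)u(a)^{-1},\\
\mu(y,a)&=(a,e(y)),&\rho(g,a,w)&=\theta\big(g\,u(a)\,h(w)\big).
\end{align*}
The morphism $e$ is dominant, so $h$ is defined at the image of the generic point. At the generic point of $M$ we have
\[
\pi(y,a)\,u(a)\,h(e(y))=\gamma(y)\,h(e(y))=\iota(y)\in G_0.
\]
Thus $\rho$ is defined at the image of that point, and $\rho\circ(\pi,\mu)=f$.

The derivative of $\pi$ in the variable $a$ alone is onto at every point. It follows that $\pi$ is smooth and that $df$ maps $\ker d\pi$ onto the tangent space of $X$ at every point of $M$.

Let $B^\circ\subset G$ be given by Proposition \ref{main_prop}. The condition $\gamma(x)u(c)^{-1}\in B^\circ$ defines a nonempty open subset of $H_{\kappa(x)}$, so it is satisfied by some $c\in H(k)$. Apply the proposition to the section $\sigma(y)=(y,c)$. It shows that every vector of $T_xX$ is the velocity of a local spray. As $x$ was arbitrary, $X$ is elliptic by Observation \ref{obs_local}.
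\end{proof}

\section{Proof of the arithmetic theorem}
Both parts of Theorem \ref{arith_thm} follow from the next proposition. Its proof adapts to sprays the method of iterating families of rational curves to obtain connected fibres, for which see Koll\'ar \cite{Kollar}.

\begin{prop}\label{split_prop}
Let $X$ be a nonsingular projective elliptic variety and let $x\in X(k)$. Then there are a nonsingular variety $W$, a point $o\in W(k)$ and a smooth morphism $\varphi:W\to X$ such that
\begin{enumerate}
\item $\varphi(o)=x$, and a neighbourhood of $o$ is isomorphic to an open subset of an affine space;
\item the generic fibre of $\varphi$ is geometrically integral;
\item for every point $z\in X$, the fibre $W_z$ has a nonempty open subset which is geometrically integral over $\kappa(z)$.
\end{enumerate}
\begin{proof}
Let $s:E\to X$ be a dominating spray on a bundle $p:E\to X$. Put $W_0=\Spec k$ and $\varphi_0=x$, and define inductively
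\[
W_{j+1}=\varphi_j^*E,\qquad\varphi_{j+1}:W_{j+1}\longrightarrow E\xrightarrow{\ s\ }X.
\]
The zero sections $i_j:W_j\to W_{j+1}$ satisfy $\varphi_{j+1}\circ i_j=\varphi_j$, and they determine a point $o$ of each $W_j$. Condition (1) holds because $W_j$ is a tower of vector bundles. For $j\geq1$ the morphism $\varphi_j$ is smooth at $o$, hence dominant.

We first show that its generic fibre is geometrically integral for large $j$. For this purpose we may assume that $k$ is algebraically closed. Let $F_j$ be the algebraic closure of $k(X)$ in $k(W_j)$, and let $Y_j$ be the normalisation of $X$ in $F_j$. Since $W_j$ is normal, $\varphi_j$ lifts to $\psi_j:W_j\to Y_j$. The dominant morphism $\psi_{j+1}\circ i_j$ embeds $F_{j+1}$ in $F_j$ over $k(X)$. For all large $j$ this embedding is an isomorphism. Fix such a $j$ and identify $Y_j=Y_{j+1}=Y$, so that $\psi_{j+1}\circ i_j=\psi_j$. Let $\nu:Y\to X$ be the projection.

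The generic fibre of $\psi_j$ is geometrically integral, and so is that of its base change $W_{j+1}\to\nu^*E$. Hence $k(\nu^*E)$ is algebraically closed in $k(W_{j+1})$. As $\varphi_{j+1}$ factors through $\nu^*E$, we get $F_{j+1}\subset k(\nu^*E)$. The variety $\nu^*E$ is normal, so $\psi_{j+1}$ factors through a morphism
\[
\tilde s:\nu^*E\to Y
\]
lifting $s$. It is the identity on the zero section, because $\psi_{j+1}\circ i_j=\psi_j$.

Let $y\in Y$ be a closed point and put $z=\nu(y)$. Choose a linear subspace $L\subset E_z$ on which $s$ is \'etale at $0$. The restriction of $\tilde s$ to $\{y\}\times L$ gives homomorphisms
\[
\widehat\OO_{X,z}\longrightarrow\widehat\OO_{Y,y}\longrightarrow\widehat\OO_{L,0}
\]
whose composite is an isomorphism. The middle ring is a domain, since $Y$ is normal, and all three rings have the same dimension. So both arrows are isomorphisms, and $\nu$ is \'etale. But $X$ is unirational, hence simply connected \cite{SerrePi}. Therefore $Y=X$, as required.

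We return to an arbitrary $k$. Fix $j$ such that $\varphi_j$ and $\varphi_{j+1}$ have geometrically integral generic fibres. Let $W\subset W_{j+1}$ be the smooth locus of $\varphi_{j+1}$, and let $\varphi$ be the restriction of $\varphi_{j+1}$. Only (3) remains to be proved.

Let $X^\circ\subset X$ be a dense open set over which $\varphi_j$ is smooth with geometrically integral fibres. Given $z\in X$, intersect $s^{-1}(z)$ with the smooth locus of $s$, and let $Q$ be the connected component containing $0_z$. It is smooth over $\kappa(z)$ and has a rational point, so it is geometrically integral. Its tangent space at $0_z$ is
\[
\{(\zeta,v)\in T_zX\oplus E_z:\zeta+ds(v)=0\},
\]
which projects onto $T_zX$. Thus $p:Q\to X_{\kappa(z)}$ is dominant, and $Q^\circ=Q\cap p^{-1}(X^\circ)$ is nonempty.

Over $p^{-1}(X^\circ)$, the morphism $W_{j+1}\to E$ is smooth with geometrically integral fibres. The preimage of $Q^\circ$ is therefore geometrically integral and contained in $W$. It is an open subset of $W_z$.
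\end{proof}
\end{prop}

\begin{proof}[Proof of Theorem \ref{arith_thm}]
(1) Take $\varphi:W\to X$ from Proposition \ref{split_prop}. By property (3) and noetherian induction, $X$ is a finite union of locally closed subsets $Z_i$ for which there are open subsets $W^{(i)}\subset\varphi^{-1}(Z_i)$ mapping onto $Z_i$ with geometrically integral fibres. For a large finite set $S$ of places, these data extend over the ring of $S$-integers. We get a smooth morphism $\mathcal{W}\to\mathcal{X}$, with $\mathcal{X}$ projective, and a stratification of $\mathcal{X}$ with the same property.

The Lang--Weil estimates are uniform in these finitely many families. After enlarging $S$, the mapping $\mathcal{W}(\mathbb{F}_v)\to\mathcal{X}(\mathbb{F}_v)$ is therefore onto for every $v\notin S$, where $\mathbb{F}_v$ is the residue field. By Hensel's lemma,
\[
\mathcal{W}(\OO_v)\longrightarrow\mathcal{X}(\OO_v)=X(k_v)
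\]
is onto as well. The variety $W$ is nonsingular and rational, so it satisfies weak approximation. Hence $\varphi(W(k))$ is dense in $\prod_{v\notin S}X(k_v)$.

(2) Ellipticity is preserved by extension of the ground field, so we may assume that $K=k$. Choose a dense $\Gamma$-invariant open set $V_0\subset V$ on which $\Gamma$ acts freely and whose quotient is identified with an open subset $X_0$ of $X$. By Hilbert's Theorem 90, the twist of $V$ by $T$ is a vector space. The twist of $V_0$ thus has a rational point. Its image $x\in X_0(k)$ is a point over which the torsor $V_0\to X_0$ has fibre $T$.

Apply Proposition \ref{split_prop} at $x$ and shrink $W$ around $o$. We obtain an open neighbourhood $W$ of $0$ in some $\A^N$ and a morphism $\varphi:W\to X_0$ with $\varphi(0)=x$ and geometrically integral generic fibre. Put
\[
\Lambda=\{(\lambda,t)\in\A^N\times\A^1:t\lambda\in W\}.
\]
The morphism $\Lambda\to X_0$ given by $(\lambda,t)\mapsto\varphi(t\lambda)$ also has geometrically integral generic fibre. Hence the pullback $\widetilde\Lambda\to\Lambda$ of $V_0\to X_0$ has geometrically integral total space. Over $t=0$ it is the constant torsor $T$.

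Consider the smooth projection $\widetilde\Lambda\to\A^N$. Over $\overline{k}$ it has a section, given by any point of $T(\overline{k})$. Its generic fibre over $\overline{k}(\lambda)$ is then smooth and connected and has a rational point, so it is geometrically integral. The same is true of the fibre over a general $\lambda\in k^N$. That fibre is a geometrically connected $\Gamma$-torsor over a neighbourhood of $0$ in $\A^1$, with fibre $T$ over $0$. Its nonsingular completion is the required cover of $\PP^1$.
\end{proof}

\end{document}
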